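# Closed-form φ⁴ kink–antikink configurations with vanishing residual and optimal decay rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce an elementary family of kink–antikink fields in the φ⁴ model. For every half-separation $d$ and velocity $v$, one member has zero equation-of-motion residual at the reference time, and a residual pointwise below that of the additive superposition at all earlier times. The gain persists without any fitting to $d$. One fixed member has a smaller integrated squared residual than the superposition and both deformed sine-Gordon configurations, for all $d$ and $v$. Another improves the decay of this measure from $d\,e^{-8\gamma d}$ to $d\,e^{-16\gamma d}$, where $\gamma$ is the Lorentz factor, and this exponent is optimal for Ansatzes with rational coefficients. The new initial data lie within $O(\sqrt d\,e^{-8\gamma d})$ of the exact incoming solution, whereas the earlier data miss it by at least a constant times $e^{-4\gamma d}$. An iteration started from the closed form converges factorially to the exact solution at all times.

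## I. Introduction

Kinks are the simplest topological solitons, and their collisions are a standard probe of nonlinear field dynamics. In the sine-Gordon (sG) model the two-soliton solutions are known explicitly. In the non-integrable φ⁴ model, where collisions lead to capture and resonant escape [1,2], no such formula is available. Most studies therefore start from the sum of two boosted kinks, which fails to solve the field equation where the kinks overlap.

Several refinements of this sum exist. Weighted superpositions serve as moduli spaces in Refs. [3,4], scaling modes were added in Ref. [5], and numerical minimization of the residual was used for long-range kinks in Ref. [6]. Systematic expansions are known for ultrarelativistic collisions [7] and for slow, repelling φ⁶ kinks [8]. Exact multi-kink solutions have been constructed, though not in closed form, for distinct velocities [9] and for a pair with zero asymptotic velocity [10].

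The closest work is that of Moradi Marjaneh, Saadatmand, Simas, Evslin and Bazeia [11]. They deformed sG two-soliton solutions into two classes of φ⁴ fields and ranked them by the integrated squared residual $\mathcal R$. At the low velocities they display, Class I improves on the superposition by a factor of two to three near $d\approx0.35$. It loses at large $d$, and they found none of the three configurations to be best throughout. We know of no better closed-form result for this measure.

Here we construct a third class and prove the following for every $0<v<1$.

1. With its parameter matched to $d$, as is done for Classes I and II, it has $\mathcal R=0$ at the reference time for every $d>0$. Its residual is below that of the superposition at all earlier times.
2. One member, with no matching, has smaller $\mathcal R$ than all three configurations of Ref. [11] at every $d>0$.
3. The matched data approximate the exact solution with twice the decay exponent of the superposition and four times that of Classes I and II.
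4. The decay exponent of the residual cannot be raised with rational coefficients. It can be raised arbitrarily by quadratures.

Section II fixes the model and the error measures. Section III defines the new class and solves the matching conditions. Section IV analyzes its accuracy, and Sec. V concludes. The longer estimates are in three appendices.

## II. The φ⁴ Model and Its Residuals

For a field $\varphi(x,t)$, the local and integrated squared residuals are

$$
R[\varphi]=\varphi_{tt}-\varphi_{xx}+2\varphi(\varphi^2-1),\qquad \mathcal R=\int_{-\infty}^{\infty}R^2\,dx. \tag{1}
$$

Let $\gamma=(1-v^2)^{-1/2}$. We consider fields of the form

$$
\varphi=-1+\eta,\qquad \eta=2n(t)\,u,\qquad u=\frac1{M(t)+C},\qquad C=\cosh2\gamma x. \tag{2}
$$

All three configurations of Ref. [11] are of this type. With $h=\cosh2\gamma d$, at their reference time they have

$$
(n,M)_{\rm sup}=(\sqrt{h^2-1},\,h),\quad (n,M)_{I}=(h+1,\,h+2),\quad (n,M)_{II}=(h-1,\,h-2). \tag{3}
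$$

The residual of the superposition is [11]

$$
R_{\rm sup}(x;d,v)=\frac{24J}{1+J}\,\frac1{(h+C)^2},\qquad J=\tanh2\gamma d, \tag{4}
$$

so $\mathcal R_{\rm sup}\sim4608\,d\,e^{-8\gamma d}$ at large $d$.

For the general field (2) we use

$$
u_{tt}=-\ddot Mu^2+2\dot M^2u^3,\qquad u_{xx}=4\gamma^2\left[u-3Mu^2+2(M^2-1)u^3\right],
$$

together with $2\varphi(\varphi^2-1)=4\eta-6\eta^2+2\eta^3$. This gives $R=r_1u+r_2u^2+r_3u^3$, where

$$
\begin{aligned}
r_1&=2(\ddot n-4\gamma^2v^2n),\\
r_2&=-4\dot n\dot M-2n\ddot M+24\gamma^2nM-24n^2,\\
r_3&=4n\left[\dot M^2-4\gamma^2(M^2-1)+4n^2\right].
\end{aligned}\tag{5}
$$

## III. Configurations

### A. Class III

We take $n=-A\sinh2\gamma vt$ and $M=\sqrt{n^2+k}$ with positive constants $A$ and $k$. Then $r_1=0$ at all times. The superposition is the case $A=k=1$.

Put $j=n/M$ and $B=4\gamma^2v^2(A^2-k)$. During the approach phase $t<0$, the variable $j$ decreases from 1 to 0. One has

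$$
M^2(1-j^2)=k,\quad \dot n^2=4\gamma^2v^2M^2+B,\quad \dot M=j\dot n,\quad \ddot M=4\gamma^2v^2M+(1-j^2)\frac BM .
$$

Substituting into Eq. (5) and writing $D(j)=(1+j)(3-j^2)$, we find

$$
r_2=\frac{2j}{1+j}\left[12k-B\,D(j)\right],\qquad r_3=4n\left[Bj^2-4\gamma^2(k-1)\right]. \tag{6}
$$

Both brackets are linear in $k$ and $B$. They vanish together at a chosen value $j=b\in[0,1]$ when

$$
k=\frac{D(b)}\Delta,\qquad B=\frac{12}\Delta,\qquad \Delta=D(b)-3(1-v^2)b^2. \tag{7}
$$

The denominator is positive, because

$$
\Delta\ge3+3b-4b^2-b^3=1+(1-b)(2+5b+b^2)=b^2+(1-b)(3+6b+b^2). \tag{8}
$$

With these constants, Class III is the family of smooth spacetime fields

$$
\boxed{\;\varphi_b(x,t)=-1-\frac{2A\sinh2\gamma vt}{\sqrt{A^2\sinh^22\gamma vt+k}+\cosh2\gamma x},\qquad A^2=k+\frac{B}{4\gamma^2v^2}.\;} \tag{9}
$$

As $t\to-\infty$, each member describes a kink and an antikink approaching with speed $v$. The endpoint members have

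$$
b=0:\quad k=1,\ \ A=\frac1v;\qquad\quad b=1:\quad k=\frac4{1+3v^2},\ \ A^2=\frac{3+v^2}{v^2(1+3v^2)}. \tag{10}
$$

Since $D(b)/b^2=3b^{-2}+3b^{-1}-1-b$ is decreasing, $k$ increases with $b$. Hence $1\le k<4$.

### B. Separation and Parametric Matching

We define the instantaneous half-separation by $\cosh2\gamma d(t)=M(t)$. For $t<0$, Eq. (9) then reads

$$
\varphi_b=-1+\frac jJ\left[\tanh\gamma(x+d)-\tanh\gamma(x-d)\right], \tag{11}
$$

with $j\le J$ because $k\ge1$. Each snapshot is thus a weighted superposition, as in Refs. [3,4], with centers at $\pm d$. What is new is the weight and the time dependence.

Given $d$ and $v$, we fix $b$ and the reference time $t_0$ by requiring $M=h$ and $j=b$ at $t_0$:

$$
\frac{k(b)}{1-b^2}=\cosh^22\gamma d,\qquad \sinh2\gamma vt_0=-\frac{bh}A. \tag{12}
$$

The function $k(b)/(1-b^2)$ increases from 1 to $\infty$ on $[0,1)$, so there is exactly one solution for each $d>0$. At $t_0$ all three coefficients in Eq. (5) vanish. Therefore

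$$
\boxed{\;R_{III}(x;d,v)\equiv0,\qquad \mathcal R_{III}(d,v)=0\qquad\text{for all } d>0,\ 0<v<1.\;} \tag{13}
$$

The corresponding initial data are

$$
\varphi=-1+\frac{2bh}{h+C},\qquad \varphi_t=-2\sqrt{4\gamma^2v^2h^2+B}\;\frac{(1-b^2)h+C}{(h+C)^2}. \tag{14}
$$

Classes I and II are matched by placing the zeros of the field at $\pm d$. In that convention the first condition in Eq. (12) becomes $(2b-1)\sqrt{k/(1-b^2)}=h$. Its left side increases from 0 to $\infty$ on $[\frac12,1)$, so Eq. (13) holds in either convention.

## IV. Residual Analysis and Accuracy

A residual at one instant is a weak test, since it can be removed from any field by altering $\varphi_{tt}$ alone. We therefore examine the whole approach phase, then fields with no matching, and finally the distance from the exact solution.

### A. Local Residual During the Approach

Equations (6) and (7) give the factorization

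$$
R[\varphi_b]=\frac{24j\,u^2}{1+j}\,\frac{(j-b)\,Q}{\Delta},\qquad Q=(j+b)(1+j)\frac\eta j+j+b+j^2+jb+b^2-3. \tag{15}
$$

For $t<0$ we have $0<j<1$ and $0<\eta<2j$, so $-3<Q<3+6b+b^2$. By Eq. (8), $|Q|/\Delta$ is at most 10 and at most $1/(1-b)$. Since $j\le J$, comparison with Eq. (4) yields

$$
|R[\varphi_b]|\le\min\Big\{10,\frac1{1-b}\Big\}\,|j-b|\;R_{\rm sup}\big(x;d(t),v\big). \tag{16}
$$

For the member matched at $d$ and for $t\le t_0$, we have $b\le j<1$. Also $1-b\le k/h^2<4/h^2$. Hence, for all $x$ and all $t\le t_0$,

$$
|R[\varphi_b]|<\min\Big\{1,\frac{40}{\cosh^22\gamma d}\Big\}\,R_{\rm sup}\big(x;d(t),v\big). \tag{17}
$$

The zero in Eq. (13) is therefore not obtained at the cost of a larger residual earlier on.

### B. Integrated Squared Residuals Without Matching

Let $\mathcal R_0(d,v)$ and $\mathcal R_1(d,v)$ denote the integrated residuals of the fixed fields $\varphi_0$ and $\varphi_1$ at the time when their half-separation is $d$.

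The snapshots of $\varphi_0$ are exactly those of the superposition, but its centers follow

$$
\sinh2\gamma d=\frac{\sinh2\gamma v|t|}{v}.
$$

This is the sG trajectory [3,5], rescaled to the φ⁴ meson mass. At $d=0$ the field $\varphi_0$ carries the correct two-kink energy $8\gamma/3$, whereas the uniformly moving superposition carries $8\gamma v^2/3$.

Equation (16) gives $|R[\varphi_0]|<R_{\rm sup}$ pointwise. Together with the estimates of Appendix A, this proves

$$
\boxed{\;\mathcal R_0<\min\{\mathcal R_{\rm sup},\mathcal R_I,\mathcal R_{II}\}\qquad\text{for all } d>0,\ 0<v<1.\;} \tag{18}
$$

The same appendix gives, in the strong-overlap regime,

$$
\mathcal R_0<\tfrac1{10}\mathcal R_{\rm sup}\qquad\text{for }\gamma d\le\ln2. \tag{19}
$$

For $\varphi_1$ we have $j=\sqrt{1-k/h^2}$, and Eq. (16) gives

$$
\mathcal R_1\le100(1-j)^2\,\mathcal R_{\rm sup}\le\frac{1600}{\cosh^42\gamma d}\,\mathcal R_{\rm sup}=O\big(d\,e^{-16\gamma d}\big). \tag{20}
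$$

The constants here do not depend on $v$. For $\gamma d\ge2\ln2$ one has $j>0.9684$, so the gain over the superposition again exceeds ten.

### C. Distance From the Exact Solution

From now on $v$ is fixed, and $c$ denotes positive constants that may depend on it. Let $\|\cdot\|$ be the $L^2$ norm in $x$, and let $\|g\|_E=\|g\|_{H^1}+\|g_t\|$. With the $b=1$ constants of Eq. (10), for which $A\ge1$, define

$$
X=\frac{e^{2\gamma(x+vt)}}A,\quad Y=\frac{e^{-2\gamma(x-vt)}}A,\quad \varepsilon=XY,\quad K_1=\frac{1-X}{1+X},\quad K_2=\frac{1-Y}{1+Y}.
$$

Here $K_1$ and $K_2$ are the free antikink and kink. In these variables

$$
\varphi_1=-1+\frac{2(1-A^2\varepsilon)}{\sqrt{(1-A^2\varepsilon)^2+4k\varepsilon}+X+Y}. \tag{21}
$$

As $t\to-\infty$, we have $\varepsilon\sim e^{-4\gamma d(t)}$. The difference between $\varphi_1$ and $K_1+K_2-1$ is then $O(\varepsilon)$ uniformly in $x$, and $O(|t|^{1/2}\varepsilon)$ in $\|\cdot\|_E$.

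Chen and Jendrej [9] proved that exactly one solution converges exponentially, in the energy norm, to a given superposition of kinks with distinct velocities. Let $\Phi$ be the solution that converges in this way to $K_1+K_2-1$ as $t\to-\infty$. It describes the collision with no incoming radiation. Appendix B constructs it directly and proves

$$
\|\Phi(t)-\varphi_1(t)\|_E\le c\,(1+|t|)^{1/2}e^{8\gamma vt},\qquad t\le0. \tag{22}
$$

For initial data at half-separation $d$, let $\delta(d)$ be their $\|\cdot\|_E$ distance from the incoming trajectory $\{\Phi(t):t\le0\}$. Then, for large $d$,

$$
\boxed{\;\delta_{III}\le c\sqrt d\,e^{-8\gamma d},\qquad \delta_{\rm sup}\ge c\,e^{-4\gamma d},\qquad \delta_I,\ \delta_{II}\ge c\,e^{-2\gamma d}.\;} \tag{23}
$$

*Upper bound.* When $M=h$, every member of Class III has the data

$$
\eta=2j\,hu,\qquad \eta_t=-2\sqrt{4\gamma^2v^2+B/h^2}\,\left[hu-j^2(hu)^2\right],\qquad j=\sqrt{1-k/h^2}.
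$$

The matched member has $1-b=O(h^{-2})$, so its $k$ and $B$ differ from those of $\varphi_1$ by $O(h^{-2})$. The coefficients above then differ by $O(h^{-4})$, while $\|hu\|_{H^1}=O(\sqrt d)$. At the time when $\varphi_1$ has $M=h$, Eq. (22) is also $O(\sqrt d\,h^{-4})$. This proves the first bound.

*Lower bounds.* Let $(\tilde n,\tilde M)$ be one of the pairs in Eq. (3). Then $\tilde k=\tilde M^2-\tilde n^2$ equals $1$, $2h+3$ or $3-2h$, respectively.

Suppose that, along a sequence $d\to\infty$, this profile lies within a uniform distance $\delta\to0$ of some $\Phi(t)$ with $t\le0$. Its plateau grows without bound, so $t\to-\infty$. By Eq. (22), it lies within $\delta'=\delta+O(n^{-3})$ of $\varphi_1(t)$, whose parameters we denote by $(n,M)$.

At $x=0$ and $x=d$, both values of $\eta$ are bounded away from zero. Comparing $2/\eta=(M+C)/n$ at these two points gives

$$
\tilde n/n=1+O(\delta'),\qquad M/n-\tilde M/\tilde n=O(\delta').
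$$

The second relation implies $k/n^2-\tilde k/\tilde n^2=O(\delta')$. Consequently $|k-\tilde k|\,h^{-2}\le c(\delta+h^{-3})$. Since $k>1$, we obtain $\delta\ge ch^{-2}$ for the superposition and $\delta\ge ch^{-1}$ for Classes I and II. The $H^1$ norm controls the uniform norm, so Eq. (23) follows.

### D. Optimality and Higher Orders

Consider any field that is smooth in $(X,Y)$ near $Y=0$, $X>0$, with the expansion

$$
\varphi=K_1+Yf_1(X)+Y^2f_2(X)+O(Y^3), \tag{24}
$$

where $f_1$ and $f_2$ are rational functions. We require $f_1(0)=-2$, so that the field contains the tail of the other kink. We also require $f_1=O(X)$ as $X\to\infty$, so that the correction $Yf_1=\varepsilon f_1/X$ stays bounded. The class contains the superposition, the field (21), and rational Ansatzes in $X,Y$ of any degree with these asymptotics.

Appendix C shows that every such field obeys

$$
\mathcal R\ge c\,\varepsilon^4\sim c\,e^{-16\gamma d}\qquad(t\to-\infty), \tag{25}
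$$

with $c>0$ depending on the field. The exponent in Eq. (20) is therefore optimal in this class at every velocity.

Quadratures remove this restriction. Define

$$
V_0=0,\qquad V_1=-\frac{24X}{(1+X)^2},\qquad V_2=-\frac{24Y}{(1+Y)^2},
$$

and let $G_i$ be the retarded inverse of $L_i=\partial_t^2-\partial_x^2+4+V_i$. These are the vacuum and one-kink propagators. Let $\tilde F$ equal $2\varphi(\varphi^2-1)$ for $|\varphi|\le3\gamma$, continued along its tangent lines outside this range. Let $\tilde R$ be the residual formed with $\tilde F$.

Borrowing the idea of multiple-scattering theory [12], we set

$$
\psi_0=\varphi_1,\qquad \psi_{m+1}=\psi_m-(G_1+G_2-G_0)\,\tilde R[\psi_m]. \tag{26}
$$

Put $\sigma=4\gamma v^2$ and $\mu=8\gamma v-\sigma/2$. Appendix B proves that for every real $T$ there is a constant $c_T$ such that

$$
\|\tilde R[\psi_m](t)\|+\|\psi_m(t)-\Phi(t)\|_E\le\frac{c_T^{\,m+1}}{(m!)^2}\,e^{(\mu+m\sigma)t},\qquad t\le T. \tag{27}
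$$

Moreover, $\tilde R[\psi_m]=R[\psi_m]$ on $t\le T$ for large $m$. The iteration thus converges at every separation, and also during and after the collision.

## V. Conclusion

The family (9) lowers the benchmark of Ref. [11] to zero on the whole $(d,v)$ plane, and Eq. (17) controls its residual at all earlier times. The single field $\varphi_0$ already outperforms all three earlier configurations everywhere. The field $\varphi_1$ attains the best decay exponent available with rational coefficients. The data (14) have an error that is the square of the error scale $e^{-4\gamma d}$ of the superposition, up to a factor $\sqrt d$.

The closed forms are intended only for the approach phase, and later times require the iteration (26). The residual bounds (16)–(20) have explicit constants, whereas Eq. (23) is asymptotic in $d$ at fixed $v$. We have not estimated the distance of the data (14) from $\Phi$ at small $d$, and no numerical evolution was performed.

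## Appendix A: Bounds on the Integrated Squared Residuals

Let $z=\tanh\gamma d$. For a profile (2), put $w=(M+1)u$ and $\rho=(M-1)/(M+1)$. Then

$$
\gamma\int_{-\infty}^\infty g(w)\,dx=\int_0^1\frac{g(w)\,dw}{w\sqrt{(1-w)(1-\rho w)}}. \tag{A1}
$$

We need the moments $I_l=\int_0^1w^{l-1}(1-w)^{-1/2}dw$, which are

$$
(I_2,I_3,I_4,I_5,I_6)=\frac{(4620,\,3696,\,3168,\,2816,\,2560)}{3465}. \tag{A2}
$$

In particular, the weight $w^3(1-w)^{-1/2}$ has mass $32/35$, mean $8/9$ and variance $16/891$.

### 1. The field $\varphi_0$

Here $\rho=z^2$, $j=2z/(1+z^2)$, $\eta=2zw$ and $R_{\rm sup}=12z(1-z)^2w^2$. Equation (15) becomes

$$
R[\varphi_0]=\left[\alpha+\beta\left(w-\tfrac89\right)\right]R_{\rm sup},\qquad \alpha=\frac j3\left[(1+j)\Big(j+\frac{16z}9\Big)-3\right],\quad \beta=\frac{2zj(1+j)}3.
$$

Set $S=\frac{4608}{35}z^2(1-z)^4$ and $\Gamma=\alpha^2+\frac{16}{891}\beta^2$. Using $1-z^2\le1-\rho w\le1$ in Eq. (A1), we get

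$$
\gamma\mathcal R_{\rm sup}\ge S,\qquad \gamma\mathcal R_0\le\frac{\Gamma S}{\sqrt{1-z^2}}. \tag{A3}
$$

*Case $z\le3/5$, that is, $\gamma d\le\ln2$.* Since $2z\ge j$,

$$
\alpha\ge-j+\tfrac{17}{27}(j^2+j^3)>-0.266,
$$

the minimum being at $3j^2+2j=27/17$. Where $\alpha$ is positive it increases with $z$, and $\alpha<0.2$ at $z=3/5$. Also $\beta\le192/289$. Hence $\Gamma<0.079$ and $\mathcal R_0/\mathcal R_{\rm sup}<0.079/0.8<0.1$. This proves Eq. (19).

The function $z^2(1-z)^{3/2}(1+z)^{-5/2}$ is largest at $z=\sqrt6-2$, where it is below $0.033$. Equation (A3) therefore also gives

$$
\gamma\mathcal R_0<0.35\,(1-z^2)^2\qquad(z\le3/5). \tag{A4}
$$

*Case $z\ge3/5$.* With $\eta_*=3/(1+j)-j$, the upper bound in Eq. (A3) can be written as

$$
\frac{\gamma\mathcal R_0}{(1-z^2)^2}\le\frac{128}{35}\,j^4(1-z^2)^{3/2}\left[\Big(\frac{16z}9-\eta_*\Big)^2+\frac{64z^2}{891}\right].
$$

In this range $\frac12\le\eta_*<16z/9$. The bracket is thus at most

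$$
\tfrac{320}{99}z^2-\tfrac{16}9z+\tfrac14\le(1.8z-0.49)^2.
$$

The function $(1-z^2)^{3/2}(1.8z-0.49)^2$ has its only maximum in this range at the root $z\approx0.719$ of $9z^2-1.47z-3.6$, where it is below $0.218$. For $z\ge4/5$ it is below $0.195$. For $z\le4/5$ we have $j^4\le(40/41)^4<0.906$. In both subranges,

$$
\gamma\mathcal R_0<0.73\,(1-z^2)^2\qquad(z\ge3/5). \tag{A5}
$$

### 2. Class I

Put $P=\eta/2$, $p_1=P^2(3-4P)$ and $p_2=P(1-P)(1-4P)$. Substituting $C=n/P-M$ into the residuals of Ref. [11] gives

$$
R_I=4\gamma^2(1-z^2)\Big(p_1+\frac{v^2}{z^2}p_2\Big),\qquad R_{II}=-4\gamma^2\,\frac{1-z^2}{z^2}\big(p_1+v^2z^2p_2\big). \tag{A6}
$$

For Class I, $P=\rho w$ with $\frac12<\rho<1$. The measure in Eq. (A1) is then at least $dP/[P(1-P)]$. For $a\le\frac12$, the Cauchy–Schwarz inequality on $[0,a]$ gives

$$
\gamma\mathcal R_I\ge16\gamma^4(1-z^2)^2\,\frac{\left[a^3(1-a)+\frac{v^2}{z^2}a^2\left(\frac12-\frac53a+a^2\right)\right]^2}{a^2/2-a^3/3}.
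$$

For $a=0.39$ the $v^2$ term is positive, and we obtain $\gamma\mathcal R_I>0.37(1-z^2)^2$. This exceeds the bound (A4).

For $a=\frac12$ and $z^2\ge\frac13$, the square bracket equals $\frac1{16}-\frac{v^2}{48z^2}\ge\frac1{16\gamma^2}$. Then $\gamma\mathcal R_I\ge\frac34(1-z^2)^2$, which exceeds the bound (A5). Hence $\mathcal R_0<\mathcal R_I$ everywhere.

### 3. Class II

Here $P=w$ and $\rho=2-z^{-2}$, so $1-\rho w\le z^{-2}$. By Eq. (A2), the integrals of $p_1^2$ and $p_1p_2$ against $dw/(w\sqrt{1-w})$ are $1888/3465$ and $48/3465$. The cross term is positive, so

$$
\gamma\mathcal R_{II}\ge\frac{16(1-z^2)^2}{z^3}\cdot\frac{1888}{3465}>8(1-z^2)^2>10\,\gamma\mathcal R_0 .
$$

This completes the proof of Eq. (18).

## Appendix B: Convergence to the Exact Solution

### 1. One-kink estimates

Let $(v_0,v_1,v_2)=(0,-v,v)$ and $\mathcal D=\partial_t+v_i\partial_x$. Then

$$
L_i=\mathcal D^2-2v_i\mathcal D\partial_x+H_i,\qquad H_i=-(1-v_i^2)\partial_x^2+4+V_i .
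$$

The operator $H_i$ commutes with $\mathcal D$. It is nonnegative, since for $i=1,2$ it equals $(-\partial_\xi+2\tanh\xi)(\partial_\xi+2\tanh\xi)$ in the rest-frame coordinate $\xi$.

If $L_ig=f$, the energy $\mathcal E=\|\mathcal Dg\|^2+\langle g,H_ig\rangle$ satisfies $\dot{\mathcal E}=2\langle f,\mathcal Dg\rangle$. Therefore

$$
\frac{d}{dt}\sqrt{\mathcal E}\le\|f\|,\qquad \frac d{dt}\|g\|\le\sqrt{\mathcal E},\qquad (1-v^2)\|g_x\|^2\le\mathcal E+2\|g\|^2.
$$

Suppose $\|f(t)\|\le e^{\lambda t}$ with $\lambda\ge\mu$. Sending the initial time to $-\infty$ defines $G_if$ as the unique solution that decays exponentially in the past, and

$$
\|G_if(t)\|\le\lambda^{-2}e^{\lambda t},\qquad \|G_if(t)\|_E\le c\,e^{\lambda t}. \tag{B1}
$$

### 2. Propagation between the kinks

The kernel of $G_0$ is $\frac12J_0\big(2\sqrt{(t-t')^2-(x-x')^2}\big)$ on the cone $|x-x'|\le t-t'$, so it is bounded by $\frac12$. Since $|V_1|\le24X^v$ and $|V_2|\le24Y^v$, on this cone

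$$
|V_2(x,t)\,V_1(x',t')|\le576\,e^{\sigma t+2\gamma v(t-t')}.
$$

Young's inequality and $\lambda\ge\mu\ge6\gamma v$ now give

$$
\|V_2G_0V_1f(t)\|\le576\,e^{\sigma t}\int_0^\infty s\,e^{2\gamma vs}e^{\lambda(t-s)}ds\le c\,e^{(\lambda+\sigma)t}. \tag{B2}
$$

The same holds with $1\leftrightarrow2$. The constants in Eqs. (B1) and (B2) do not depend on $\lambda$.

### 3. The iteration

Write $\tilde R_m=\tilde R[\psi_m]$ and $\chi_m=\psi_{m+1}-\psi_m$. The identity $G_i-G_0=-G_0V_iG_i$ gives

$$
\tilde R_{m+1}=(V_2G_0V_1G_1+V_1G_0V_2G_2)\tilde R_m+W_m\chi_m, \tag{B3}
$$

where

$$
W_m=\int_0^1\tilde F'(\psi_m+\theta\chi_m)\,d\theta-4-V_1-V_2 .
$$

Since $-3<\varphi_1<1$, we have $\tilde R_0=R[\varphi_1]$. For $t\le0$, Eq. (20) gives

$$
\|\tilde R_0(t)\|\le c\,(1+|t|)^{1/2}e^{8\gamma vt}. \tag{B4}
$$

For $t\ge0$, Eq. (6) gives $|\tilde R_0|\le c(Mu)^2$, whose norm is $O(\sqrt{1+t})$. Thus $\|\tilde R_0(t)\|\le c_0e^{\mu t}$ for all $t$.

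Put $\mu_m=\mu+m\sigma\ge(m+1)\sigma$. Suppose that $|W_l|\le\Lambda e^{\sigma t}$ for all $l<m$ on a half-line of times. By Eqs. (B1)–(B3), step $l$ multiplies the bound on the residual by $c\,\mu_l^{-2}e^{\sigma t}$. On that half-line we therefore have

$$
\|\tilde R_m(t)\|\le c_0\frac{N^m}{(m!)^2}e^{\mu_mt},\qquad \|\chi_m(t)\|_E\le c\,c_0\frac{N^m}{(m!)^2}e^{\mu_mt}, \tag{B5}
$$

with $N$ depending only on $v$ and $\Lambda$.

It remains to verify the bound on $W_m$. We use the identity

$$
6(K_1+K_2-1)^2-2-(4+V_1+V_2)=12(1-K_1)(1-K_2)\in[0,48\varepsilon].
$$

Together with Eq. (21), it provides a constant $\Lambda$ such that $|W_m|\le\Lambda e^{\sigma t}$ whenever $t\le0$ and $\sum_{l\le m}\|\chi_l\|_\infty\le e^{\sigma t}$.

By Eq. (B5), that sum is at most $ce^{\mu t}$, with $c$ independent of $m$. Since $\mu>\sigma$, the induction on $m$ closes on a fixed half-line $t\le T_0$. For $t\ge T_0$, the functions $W_m$ are uniformly bounded because $\tilde F'$ is bounded. After enlarging $\Lambda$, the bound on $W_m$ holds for all $t$, and so does Eq. (B5).

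### 4. The limit

By Eq. (B5), the $\psi_m$ converge in $\|\cdot\|_E$, uniformly on every half-line $t\le T$. The limit $\Phi$ solves $\tilde R[\Phi]=0$, and Eq. (27) follows by summation.

The conserved energy of $\Phi$ equals its limit as $t\to-\infty$, which is $8\gamma/3$. By the Bogomolny bound, a field that reaches $|\Phi|=3\gamma$ has energy at least

$$
2\int_1^{3\gamma}(s^2-1)\,ds=\tfrac23(3\gamma-1)^2(3\gamma+2)>8\gamma .
$$

Hence $\sup|\Phi|<3\gamma$, and $\Phi$ solves the φ⁴ equation. By uniform convergence, the truncation is also inactive for $\psi_m$ on $t\le T$ once $m$ is large.

Finally, the energy inequalities and Eq. (B4) give $\|\chi_0\|_E\le c(1+|t|)^{1/2}e^{8\gamma vt}$ for $t\le0$. The remaining terms sum to $O(e^{(\mu+\sigma)t})$, and $\mu+\sigma>8\gamma v$. This proves Eq. (22).

## Appendix C: Obstruction at Second Order

The argument is a singularity analysis in the spirit of the Painlevé test [13,14]. For a field (24), the residual is $Yg_1(X)+Y^2g_2(X)+O(Y^3)$ on compact intervals of $X>0$. Since $Y=\varepsilon/X$, Eq. (25) follows unless $g_1\equiv g_2\equiv0$. Suppose that both vanish.

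In the rest frame of $K_1$, use $\xi=\frac12\ln X$ and $\tau=\gamma(t+vx)$. Then $K_1=-\tanh\xi$ and $Y\propto e^{\omega\tau-\kappa\xi}$, with $\omega=4\gamma^2v$ and $\kappa=\sqrt{4+\omega^2}>2$. Write $Y^lf_l=e^{l\omega\tau}y_l(\xi)$ and $\Omega=\omega^2$. The two conditions become

$$
\mathcal L_\Omega y_1=0,\qquad \mathcal L_{4\Omega}y_2=6y_1^2\tanh\xi,\qquad \mathcal L_\Omega=-\partial_\xi^2+\Omega+6\tanh^2\xi-2. \tag{C1}
$$

The first equation has the independent solutions $e^{\mp\kappa\xi}(3\tanh^2\xi\pm3\kappa\tanh\xi+\kappa^2-1)$. The lower sign gives $f_1\sim X^\kappa$ and is excluded. So $y_1$ is a nonzero multiple of the other solution, and it has a double pole at $\xi=i\pi/2$.

Put $\zeta=\xi-i\pi/2$, so that $\tanh\xi=\coth\zeta$. Near $\zeta=0$, the kernel of $\mathcal L_\Omega$ is spanned by an odd solution of order $\zeta^3$ and an even solution $E_\Omega$. The Frobenius recursion gives

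$$
\zeta^2E_\Omega=1-\frac{\Omega+2}6\zeta^2+\Big(\frac{\Omega^2}{24}+\frac\Omega6+\frac1{15}\Big)\zeta^4+\Big(\frac{\Omega^3}{144}+\frac{\Omega^2}{24}+\frac\Omega{18}-\frac2{189}\Big)\zeta^6+\cdots, \tag{C2}
$$

and hence

$$
\zeta^5E_\Omega^2\coth\zeta=1-\frac{\Omega+1}3\zeta^2+\frac{\Omega(\Omega+3)}9\zeta^4+\Big(\frac{\Omega^2}{27}+\frac{2\Omega}{15}+\frac{31}{945}\Big)\zeta^6+\cdots. \tag{C3}
$$

Because $f_2$ is rational, $y_2$ is meromorphic. By Eq. (C1),

$$
6y_1^2E_{4\Omega}\coth\zeta=\big(y_2E_{4\Omega}'-y_2'E_{4\Omega}\big)',
$$

so the left side has zero residue at $\zeta=0$.

The odd part of $y_1$ does not contribute to this residue, because the cross term is even and the term quadratic in it is regular. The even part of $y_1$ is a nonzero multiple of $E_\Omega$. Multiplying Eq. (C3) by Eq. (C2) with $\Omega\to4\Omega$, and taking the coefficient of $\zeta^6$, gives

$$
\operatorname*{Res}_{\zeta=0}\big(E_\Omega^2E_{4\Omega}\coth\zeta\big)=\frac{4\Omega^3}{27}\ne0 .
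$$

This contradiction proves Eq. (25) for every $0<v<1$.

## References

[1] T. Sugiyama, *Kink-antikink collisions in the two-dimensional φ⁴ model*, Prog. Theor. Phys. **61** (1979) 1550.

[2] D. K. Campbell, J. F. Schonfeld and C. A. Wingate, *Resonance structure in kink-antikink interactions in φ⁴ theory*, Physica D **9** (1983) 1.

[3] N. S. Manton, K. Oleś, T. Romańczukiewicz and A. Wereszczyński, *Kink moduli spaces: collective coordinates reconsidered*, arXiv:2008.01026.

[4] C. Adam, K. Oleś, T. Romańczukiewicz and A. Wereszczyński, *Kink-antikink collisions in a weakly interacting φ⁴ model*, arXiv:1912.09371.

[5] C. Adam, N. S. Manton, K. Oleś, T. Romańczukiewicz and A. Wereszczyński, *Relativistic moduli space for kink collisions*, arXiv:2111.06790.

[6] I. C. Christov et al., *Long-range interactions of kinks*, arXiv:1810.03590.

[7] M. A. Amin, E. A. Lim and I-S. Yang, *A scattering theory of ultrarelativistic solitons*, arXiv:1308.0606.

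[8] A. Moutinho, *Approximate kink-kink solutions for the φ⁶ model in the low-speed limit*, arXiv:2211.09714.

[9] G. Chen and J. Jendrej, *Kink networks for scalar fields in dimension 1+1*, arXiv:2109.14342.

[10] J. Jendrej, M. Kowalczyk and A. Lawrie, *Dynamics of strongly interacting kink-antikink pairs for scalar fields on a line*, arXiv:1911.02064.

[11] A. Moradi Marjaneh, D. Saadatmand, F. C. Simas, J. Evslin and D. Bazeia, *Deformation of sine-Gordon two-soliton solutions in φ⁴ kink-antikink configurations*, arXiv:2609.15091.

[12] L. D. Faddeev, *Scattering theory for a three-particle system*, Sov. Phys. JETP **12** (1961) 1014.

[13] J. Weiss, M. Tabor and G. Carnevale, *The Painlevé property for partial differential equations*, J. Math. Phys. **24** (1983) 522.

[14] J. B. McLeod and P. J. Olver, *The connection between partial differential equations soluble by inverse scattering and ordinary differential equations of Painlevé type*, SIAM J. Math. Anal. **14** (1983) 488.
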